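\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ball}{\mathcal{B}_\infty}
\newcommand{\ts}{\theta^\star}
\newcommand{\es}{\epsilon^\star}
\newcommand{\pl}{\widetilde\ell}
\newcommand{\tL}{\widetilde\Lambda_N}
\newcommand{\tP}{\widetilde\Phi_N}
\newcommand{\tT}{\widetilde\Theta}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mnorm}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of convergence rates for pseudo-likelihood-based $M$-estimators of random graphs with dependent edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

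\begin{document}
\maketitle

\begin{abstract}
Stewart and Schweinberger bounded the $\ell_\infty$-error of pseudo-likelihood-based $M$-estimators computed from one random graph with dependent edges and a growing number of parameters. We prove their theorem in about a page, with the same assumptions and constants. A greedy coloring reduces the concentration of the score to Hoeffding's lemma, and a differential equation turns the bound on the score into a bound on the error. The argument also sharpens the theorem: the coupling matrix drops out of the rate, and the size of the dependence neighborhoods enters through its square root. As an application, we obtain convergence rates for generalized $\beta$-models without a growth condition on the graph of overlapping subpopulations.
\end{abstract}

\section{Introduction}

A network is often observed only once. Its edges may be dependent, its model may have a parameter for each node, and its likelihood may be impossible to compute. The pseudo-likelihood of Besag \cite{Be75} is the usual substitute. Its behavior on a single observation has been studied for lattice fields \cite{Co92}, Ising models \cite{Ch07,GM20,DDDK}, high-dimensional logistic regression with dependent responses \cite{MNHBM,MB26}, and random graphs with dependent edges \cite{SS}.

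\subsection{Two questions}

The main theorem of Stewart and Schweinberger \cite[Theorem 2]{SS} covers exponential families of random graphs in any dimension. Its error bound has four model-dependent factors: the norm of an inverse Hessian, the sensitivity of the sufficient statistics, the size of the dependence neighborhoods, and the spectral norm of a coupling matrix. The last factor measures how far dependence propagates and is controlled in applications by disagreement percolation. We ask:
\begin{itemize}
\item[I.] Does the theorem have a short and elementary proof?
\item[II.] Can the coupling matrix be removed from it?
\end{itemize}
One argument answers both questions in the affirmative.

\subsection{Simplicity and statistical guarantees}

The proof in \cite[Appendix B]{SS}, which is the only one we know of, has a probabilistic and an analytic part. The probabilistic part treats the score as a general Lipschitz function of the graph. It bounds the Lipschitz coefficients by optimal couplings and then applies the concentration inequality of Chazottes et al.\ \cite{CCKR}. The analytic part extends strict concavity from a cube to the whole parameter space, invokes invariance of domain, and studies the images of boundaries under homeomorphisms.

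We replace each part by a short lemma. The score is a sum of local terms, each centered given all edge variables but one. After a greedy coloring, the terms of one color can be integrated out one at a time, however strong the dependence (Lemma \ref{lem:score}). To locate a parameter vector with a prescribed score, we move the score there along a straight line and bound the speed of the parameter vector (Lemma \ref{lem:path}). The outside ingredients are Hoeffding's lemma, H\"older's inequality, and Peano's existence theorem. No result of \cite{SS} is used.

Both devices have a history. Splitting a Markov random field into sets of non-neighbors is the coding method of Besag \cite{Be74}. Splitting a dependent sum into independent groups goes back to Hoeffding \cite{Ho63}, and we combine the groups as Janson \cite{Ja04} does. Janson's theorem assumes a dependency graph, which the terms of the score need not have, so we use conditional centering in its place. That pseudo-likelihood scores can be controlled without weak dependence is known from Comets \cite{Co92} and Chatterjee \cite{Ch07}. The closest recent work concerns Ising models and their extensions. Dagan et al.\ \cite{DDDK} and Mukherjee et al.\ \cite{MNHBM} split the score over subsets that satisfy Dobrushin's condition after conditioning, and Miles and Bhattacharya \cite{MB26} build an estimator on one set of conditionally independent responses. Lemma \ref{lem:path} is an instance of the continuation method associated with Hadamard, Wa\.zewski, and Davidenko; see \cite[Sections 5.3 and 7.5]{OR70}. Our contribution is to show that these classical devices give the whole theorem of \cite{SS}, with a better rate.

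\subsection{Structure}

Section \ref{sec:models} describes the models. The main theorem is stated and proved in Section \ref{sec:mple}. Sections \ref{sec:mle} and \ref{sec:app} treat maximum likelihood estimators and generalized $\beta$-models. Neither they nor the appendix are needed for the main theorem.

\subsection{Notation}

A random graph on $N \geq 3$ nodes is a vector $X = (X_1,\dots,X_M) \in \{0,1\}^M$ of edge variables, where $M := \binom N2$. We write $X_S$ for the coordinates in $S$ and $X_{-i}$ for all coordinates but the $i$th. The number of parameters is $p$, and $n := \max\{N,p\}$. The matrix norms induced by $\norm{\cdot}_2$ and $\norm{\cdot}_\infty$ are $\mnorm{\cdot}_2$ and $\mnorm{\cdot}_\infty$. Finally, $\ball(c,r) := \{\theta \in \R^p : \norm{\theta-c}_\infty < r\}$.

\section{Probabilistic framework}
\label{sec:models}

\subsection{Parameterizations}

We consider exponential families
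\begin{equation}
\label{eq:model}
f_\theta(x) = a(x)\exp\big(\langle\theta,s(x)\rangle-\psi(\theta)\big),
\qquad x\in\{0,1\}^M,\quad \theta\in\R^p,
\end{equation}
where $a \geq 0$ and $s = (s_1,\dots,s_p)$ are arbitrary functions and $\psi$ normalizes. These include all models of \cite{SS}, with the reference measure absorbed into $a$. The support $\{a>0\}$ does not depend on $\theta$, and observations are always taken from it. The data-generating parameter vector is $\ts$, and $\PP$ and $\E$ without subscripts refer to it.

\subsection{Generalized $\beta$-models}
\label{sec:beta}

The following example from \cite{SS} is used in Section \ref{sec:app}. The nodes are covered by known, possibly overlapping subpopulations, each with at least three members. Let $\cN_i$ be the set of other nodes that share a subpopulation with node $i$, and call a pair $\{i,j\}$ \emph{close} if $\cN_i\cap\cN_j\neq\emptyset$. Let $I_{ij}(x)$ be the indicator that $x_{ih}x_{jh}=1$ for some $h\in\cN_i\cap\cN_j$. The $p=N+1$ sufficient statistics are
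\[
s_i(x) = \sum_{j\neq i}x_{ij}\quad(1\leq i\leq N),
\qquad
s_{N+1}(x)=\sum_{i<j}x_{ij}\,I_{ij}(x).
\]
The weight $a(x)$ has one factor $N^{-\alpha}$ for each edge whose endpoints are not close. The dense case $\alpha=0$ and the sparse case $\alpha>0$ are Models 2 and 3 of \cite{SS}.

\section{Statistical guarantees}

We use two textbook results.
\begin{itemize}
\item \emph{Hoeffding's lemma} \cite{Ho63}. If $Y$ has mean zero and takes values in an interval of length $c$, then $\E\,e^{\lambda Y}\leq e^{\lambda^2c^2/8}$ for all $\lambda\in\R$.
\item \emph{Peano's theorem} \cite[Chapter II, Theorem 2.1]{Ha64}. If a vector field $F$ is continuous and satisfies $\norm{F}_\infty\leq r$ on the cube $\{\theta:\norm{\theta-\ts}_\infty\leq r\}$, then $\theta'(t)=F(\theta(t))$, $\theta(0)=\ts$ has a solution on $[0,1]$ that stays in the cube.
\end{itemize}

\subsection{Controlling dependence and smoothness}

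The following quantities are those of \cite{SS}. The dependence neighborhood $\fN_i$ is a smallest subset of $\{1,\dots,M\}\setminus\{i\}$ such that, under the model, $X_i$ is conditionally independent of the remaining edge variables given $X_{\fN_i}$. That is,
\begin{equation}
\label{eq:markov}
f_\theta(x_i\mid x_{-i})=f_\theta(x_i\mid x_{\fN_i})
\qquad\text{for all $\theta$ and all $x$ in the support.}
\end{equation}
Let $\Xi_{k,i}$ be the largest absolute change in $s_k(x)$ that can result from flipping $x_i$, and put
\[
D_N:=\max_{i}|\fN_i|,
\qquad
\Xi_k:=(\Xi_{k,1},\dots,\Xi_{k,M}),
\qquad
\Psi_N:=\max_k\norm{\Xi_k}_2 .
\]
As in \cite{SS}, we assume $\Psi_N>0$.

The coupling matrix $\cD_N$ is an upper triangular $M\times M$ matrix with unit diagonal. We recall its other entries in Section \ref{sec:mle}. Until then we only need $\mnorm{\cD_N}_2\geq1$, which holds because of the unit diagonal.

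\subsection{Pseudo-likelihood-based $M$-estimators}
\label{sec:mple}

The pseudo-loglikelihood and the set of $M$-estimators with tolerance $\gamma\geq0$ are
\[
\pl(\theta;x):=\sum_{i=1}^M\log f_\theta(x_i\mid x_{-i}),
\qquad
\tT(\gamma):=\big\{\theta\in\R^p:\norm{\nabla\pl(\theta;X)}_\infty\leq\gamma\big\},
\]
with derivatives taken in $\theta$. By \eqref{eq:model}, each summand is an affine function minus the logarithm of a sum of exponentials of affine functions. Hence $\pl$ is smooth and concave, and
\begin{equation}
\label{eq:score}
\nabla\log f_\theta(x_i\mid x_{-i})=s(x)-\E_\theta[s(X)\mid X_{-i}=x_{-i}].
\end{equation}
Fix $\es>0$. Let $\HH$ be any non-empty set of graphs $x$ for which $\nabla^2\pl(\theta;x)$ is invertible at all $\theta\in\ball(\ts,\es)$, and define
\begin{align*}
\tL&:=\max_{x\in\HH}\ \sup_{\theta\in\ball(\ts,\es)}\mnorm{(-\nabla^2\pl(\theta;x))^{-1}}_\infty,\\
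\tP&:=\tL\,(1+D_N)\,\mnorm{\cD_N}_2\,\Psi_N\sqrt{\log n},\\
\gamma_N&:=\sqrt{24}\,(1+D_N)\,\mnorm{\cD_N}_2\,\Psi_N\sqrt{\log n}.
\end{align*}
The main theorem of \cite{SS} asserts the following for all $N$ beyond a threshold $N_0$. We prove it for each $N$ separately.

\begin{theorem}[{Stewart and Schweinberger \cite[Theorem 2]{SS}}]
\label{thm:main}
Suppose that $\sqrt{96}\,\tP<\es$ and $\PP(X\in\HH)\geq1-2/n^2$. Then, with probability at least $1-4/n^2$,
\[
\emptyset\;\neq\;\tT(\gamma_N)\;\subseteq\;\ball(\ts,\sqrt{96}\,\tP)\;\subset\;\ball(\ts,\es).
\]
\end{theorem}

Theorem \ref{thm:main} is a special case of the next result, in which
\[
\kappa_N:=\Psi_N\sqrt{\tfrac32\,(1+D_N)\log n}.
\]

\begin{theorem}
\label{thm:sharp}
Let $\gamma\geq0$ satisfy $\tL\,(\gamma+\kappa_N)\leq\es$. Then, with probability at least $\PP(X\in\HH)-2/n^2$, the function $\pl(\,\cdot\,;X)$ has a unique maximizer $\widetilde\theta$, and
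\[
\widetilde\theta\;\in\;\tT(\gamma)\;\subseteq\;\ball\big(\ts,\ \tL\,(\gamma+\kappa_N)\big).
\]
\end{theorem}

For $\gamma\leq\kappa_N$, the radius in Theorem \ref{thm:sharp} is smaller than the one in Theorem \ref{thm:main} by a factor of at least $4\sqrt{1+D_N}\,\mnorm{\cD_N}_2$. Since $\kappa_N$ does not depend on $\ts$, phase transitions and near-degeneracy can affect the bound only through the Hessian.

The proof rests on two lemmas.

\begin{lemma}
\label{lem:score}
$\PP\big(\norm{\nabla\pl(\ts;X)}_\infty\geq\kappa_N\big)\leq2/n^2$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:score}.}
By \eqref{eq:score}, coordinate $k$ of $\nabla\pl(\ts;X)$ is
\[
Z=\sum_{i=1}^M Y_i,
\qquad
Y_i:=s_k(X)-\E[s_k(X)\mid X_{-i}].
\]
By \eqref{eq:markov} and \eqref{eq:score}, $Y_i$ is a function of $X_i$ and $X_{\fN_i}$. Given $X_{-i}$, it has mean zero and takes at most two values, which differ by at most $\Xi_{k,i}$. Hoeffding's lemma gives
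\begin{equation}
\label{eq:one}
\E[e^{\lambda Y_i}\mid X_{-i}]\leq\exp(\lambda^2\,\Xi_{k,i}^2/8),
\qquad\lambda\in\R.
\end{equation}

Color the indices $1,\dots,M$ in increasing order with $q:=1+D_N$ colors, giving $j$ a color not yet used in $\fN_j$. Let $C$ be a set of indices of one color, with smallest element $i$. Every other $j\in C$ has $i\notin\fN_j$, so $Y_j$ is a function of $X_{-i}$. We can therefore condition on $X_{-i}$, integrate out $Y_i$ by \eqref{eq:one}, and repeat with $C\setminus\{i\}$. This yields
\[
\E\exp\Big(\lambda\sum_{j\in C}Y_j\Big)\leq\exp\Big(\frac{\lambda^2}{8}\sum_{j\in C}\Xi_{k,j}^2\Big),
\qquad\lambda\in\R.
\]
By H\"older's inequality over the color classes $C_1,\dots,C_q$,
\begin{equation}
\label{eq:mgf}
\E\,e^{\lambda Z}
\leq\prod_{c=1}^q\Big[\E\exp\Big(q\lambda\sum_{j\in C_c}Y_j\Big)\Big]^{1/q}
\leq e^{\lambda^2\sigma^2/8},
\qquad\sigma^2:=q\,\Psi_N^2 .
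\end{equation}
Markov's inequality with $\lambda=\pm4t/\sigma^2$ gives $\PP(|Z|\geq t)\leq2e^{-2t^2/\sigma^2}$, which equals $2/n^3$ at $t=\sigma\sqrt{(3/2)\log n}=\kappa_N$. Now sum over the $p\leq n$ coordinates. \qed

\begin{lemma}
\label{lem:path}
Let $L:\R^p\to\R$ be concave and twice continuously differentiable. Suppose that $H:=-\nabla^2L$ is invertible with $\mnorm{H^{-1}}_\infty\leq\Lambda$ on $\ball(\ts,\es)$. If $y\in\R^p$ satisfies
\[
r:=\Lambda\,\norm{y-\nabla L(\ts)}_\infty<\es,
\]
then $\nabla L(\theta)=y$ has exactly one solution $\theta\in\R^p$, and $\norm{\theta-\ts}_\infty\leq r$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:path}.}
The vector field $F(\theta):=H(\theta)^{-1}(\nabla L(\ts)-y)$ is continuous and has norm at most $r$ on the closed cube of radius $r$ around $\ts$. Let $\theta(t)$ be the path in this cube given by Peano's theorem. Then
\[
\frac{d}{dt}\,\nabla L(\theta(t))=-H(\theta(t))\,F(\theta(t))=y-\nabla L(\ts),
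\]
so $\nabla L(\theta(1))=y$.

Let $\theta(1)+v$ be any solution. The function $t\mapsto\langle v,\nabla L(\theta(1)+tv)\rangle$ is non-increasing by concavity and has the same value at $0$ and $1$. Its derivative $-v^\top H(\theta(1))\,v$ at $0$ therefore vanishes. As $H(\theta(1))$ is positive semidefinite and invertible, $v=0$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:sharp}.}
By Lemma \ref{lem:score}, with probability at least $\PP(X\in\HH)-2/n^2$ we have both $X\in\HH$ and $\norm{\nabla\pl(\ts;X)}_\infty<\kappa_N$. On this event, Lemma \ref{lem:path} applies to $L=\pl(\,\cdot\,;X)$ and to every $y$ with $\norm{y}_\infty\leq\gamma$, with $r<\tL\,(\gamma+\kappa_N)\leq\es$. The choice $y=0$ gives a unique stationary point, which by concavity is the unique maximizer. For $\theta\in\tT(\gamma)$, the choice $y=\nabla\pl(\theta;X)$ gives $\norm{\theta-\ts}_\infty<\tL\,(\gamma+\kappa_N)$. \qed

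\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Since $\mnorm{\cD_N}_2\geq1$, we have $\kappa_N\leq\gamma_N$. Hence
\[
\tL\,(\gamma_N+\kappa_N)\leq2\,\tL\,\gamma_N=\sqrt{96}\,\tP<\es,
\]
and Theorem \ref{thm:sharp} applies with $\gamma=\gamma_N$. \qed

\medskip
\noindent\emph{Remark: the role of $D_N$.}
The value of $\sigma^2$ in \eqref{eq:mgf} cannot be lowered in general. Split the edge variables into blocks of size $q$, let $s(x)$ count the blocks with an odd number of edges, and take $a\equiv1$ and $\ts=0$. Then $D_N=q-1$ and $\Psi_N^2=M$. The score is a sum of $M/q$ independent symmetric variables $\pm q/2$, so its variance is $\sigma^2/4$, the most that \eqref{eq:mgf} allows.

The case $q=M$ shows why \eqref{eq:markov} is required for all $\theta$, which is also how it is used in \cite[Appendix B.1]{SS}. The edges are independent under $\ts=0$, but the score $M\,(s(X)-e^\theta/(1+e^\theta))$ has order $M$ near $0$. Theorem \ref{thm:main} would thus be false with $D_N$ replaced by $0$.

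\subsection{Maximum likelihood estimators}
\label{sec:mle}

Lemma \ref{lem:path} also gives the companion theorem of \cite{SS} on the likelihood, where the entries of $\cD_N$ do matter. For each $i$ and $x_{1:i-1}$, fix a coupling of the conditional laws of $X_{i+1:M}$ given $X_{1:i}=(x_{1:i-1},0)$ and given $X_{1:i}=(x_{1:i-1},1)$, whenever both are defined. For $j>i$, entry $(i,j)$ of $\cD_N$ is the largest probability, over $x_{1:i-1}$, that the coupled vectors disagree at $j$ (zero if there is no such $x_{1:i-1}$). Assume that $\nabla^2\psi$ is invertible on $\ball(\ts,\es)$, and put
\[
\Lambda_N:=\sup_{\theta\in\ball(\ts,\es)}\mnorm{(\nabla^2\psi(\theta))^{-1}}_\infty,
\qquad
\Phi_N:=\Lambda_N\,\mnorm{\cD_N}_2\,\Psi_N\sqrt{\log n}.
\]

\begin{theorem}[{Stewart and Schweinberger \cite[Theorem 1]{SS}}]
\label{thm:mle}
Suppose that $\sqrt{3/2}\,\Phi_N<\es$, as is the case for large $N$ if $\Phi_N\to0$. Then, with probability at least $1-2/n^2$, the likelihood equation has a unique solution $\widehat\theta$, and $\norm{\widehat\theta-\ts}_\infty\leq\sqrt{3/2}\,\Phi_N$.
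\end{theorem}

\noindent\textbf{Proof of Theorem \ref{thm:mle}.}
We repeat the martingale argument of \cite{CCKR}. Given $X_{1:i-1}$, the increment $\E[s_k(X)\mid X_{1:i}]-\E[s_k(X)\mid X_{1:i-1}]$ has mean zero and takes at most two values. By the coupling, they differ by at most
\[
\Xi_{k,i}+\sum_{j>i}(\cD_N)_{i,j}\,\Xi_{k,j}=(\cD_N\,\Xi_k)_i .
\]
Hoeffding's lemma, applied for $i=M,\dots,1$, shows that $Z:=s_k(X)-\E\,s_k(X)$ satisfies $\E\,e^{\lambda Z}\leq e^{\lambda^2\sigma^2/8}$ with $\sigma:=\mnorm{\cD_N}_2\,\Psi_N$. As after \eqref{eq:mgf}, we get $\norm{s(X)-\E\,s(X)}_\infty<\sigma\sqrt{(3/2)\log n}$ with probability at least $1-2/n^2$. Apply Lemma \ref{lem:path} with $y=0$ to $L(\theta)=\log f_\theta(X)$, for which $\nabla L(\ts)=s(X)-\E\,s(X)$ and $H=\nabla^2\psi$. \qed

\subsection{Applications}
\label{sec:app}

For generalized $\beta$-models, removing the coupling matrix removes the distinction between overlapping and non-overlapping subpopulations.

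\begin{corollary}[Generalized $\beta$-models]
\label{cor:beta}
Consider the model of Section \ref{sec:beta} with $\alpha\in[0,1/2)$, and let $\es>0$ be constant. Put $\tau_N:=\exp\big((3+D_N)(\norm{\ts}_\infty+\es)\big)$ and suppose that
\[
\rho_N:=D_N^3\,\tau_N^3\,\sqrt{\frac{\log N}{N^{1-2\alpha}}}\;\longrightarrow\;0 .
\]
Then, for all large $N$, with probability at least $1-4/(N+1)^2$, the maximum pseudo-likelihood estimator $\widetilde\theta$ exists, is unique, and satisfies $\widetilde\theta\in\tT(\kappa_N)\subseteq\ball(\ts,C\rho_N)$. Here $C$ is an absolute constant.
\end{corollary}

The proof is in Appendix \ref{app}. Corollaries 2 and 3 of \cite{SS} assume $\tau_N^{12}=O(N^\vartheta)$ with $0\leq\vartheta<1/2-\alpha$. Under this condition, Corollary \ref{cor:beta} bounds the error of $\widetilde\theta$ by a multiple of
\[
D_N^3\,\sqrt{\log N\,/\,N^{1-2\alpha-\vartheta/2}}.
\]
The bounds in \cite{SS}, which hold for the larger set $\tT(\gamma_N)$, are as follows.
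\begin{itemize}
\item Without overlap, the rate is $D_N^{14}\sqrt{\log N/N^{1-2\alpha-2\vartheta}}$.
\item With overlap, the rate is $\exp(O(D_N^3))\sqrt{\log N/N^{1-2\alpha}}$. It requires $\vartheta=0$ and their Assumption A, under which the number of subpopulations at distance $l$ from a given one grows at most logarithmically in $l$.
\end{itemize}
Corollary \ref{cor:beta} needs neither of these two requirements. For instance, the subpopulations may overlap in the pattern of a planar grid or a regular tree.

\appendix

\section{Proof of Corollary \ref{cor:beta}}
\label{app}

We bound $\kappa_N$, choose $\HH$, and bound $\tL$. Edge variables are indexed by pairs of nodes, and we abbreviate $D:=D_N$ and $\tau:=\tau_N$.

\medskip
\noindent\textbf{Bounding $\kappa_N$.}
Let $c_{ij}=c_{ij}(x)$ be the increase in $s_{N+1}$ when $x_{ij}$ changes from $0$ to $1$. It is an integer, and $c_{ij}\geq I_{ij}(x)\geq0$. The conditional log-odds of $X_{ij}=1$ are
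\begin{equation}
\label{eq:odds}
\theta_i+\theta_j+\theta_{N+1}\,c_{ij}-\alpha\,(\log N)\,\mathbf{1}(\{i,j\}\text{ is not close}),
\end{equation}
so $c_{ij}$ depends only on the edge variables in $\fN_{ij}$.

If $j\notin\cN_i$, then $x_{ij}$ enters $s_{N+1}$ only through the summand $x_{ij}I_{ij}$. Hence $c_{ij}\leq1$, and $c_{ij}=0$ unless the pair is close. If $j\in\cN_i$, then $x_{ij}$ also enters the summands of the pairs $\{i,h\}$ with $h\in\cN_j\setminus\{i\}$ and $\{j,h\}$ with $h\in\cN_i\setminus\{j\}$. These $|\cN_i|+|\cN_j|-2$ pairs all lie in $\fN_{ij}$. Indeed, for $h\in\cN_j\setminus\{i\}$, we have $c_{ij}=0$ on the graph with the single edge $\{j,h\}$, and $c_{ij}\geq1$ once $\{i,h\}$ is added. The other case is symmetric.

Every neighborhood has at least two members, so it follows that $2\leq|\cN_i|\leq D$ and $c_{ij}\leq1+D\leq2D$. At most $D^2$ nodes are close to $i$, and therefore
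\begin{equation}
\label{eq:row}
\sum_{j\neq i}\max_x c_{ij}(x)\leq D\cdot2D+D^2=3D^2 .
\end{equation}
Thus $\norm{\Xi_{N+1}}_2^2\leq3ND^3$, while $\norm{\Xi_i}_2^2=N-1$ for $i\leq N$. This gives $\kappa_N\leq5D^2\sqrt{N\log N}$.

\medskip
\noindent\textbf{Choosing $\HH$.}
Let $\theta\in\ball(\ts,\es)$, and let $w_{ij}\leq1/4$ be the conditional variance of $X_{ij}$ under $\theta$ given the other edge variables. The first three terms of \eqref{eq:odds} total at most $\log\tau$ in absolute value. Hence $w_{ij}\geq w:=N^{-\alpha}/(4\tau)$ for all pairs. For close pairs, $w_{ij}\geq1/(4\tau)$ and the conditional probability of an edge is at least $1/(2\tau)$.

Take a maximal family of disjoint triples of nodes, each contained in a subpopulation, and let $m$ be its size. By maximality, every node lies in $\cN_h$ for some node $h$ of the family, so $3mD\geq N$. Select two pairs in each triple, and let $T(x)$ count the triples in which both selected pairs are edges. All pairs within a triple are close. Revealing the selected pairs one at a time shows that $T(X)$ stochastically dominates a binomial variable $B$ with mean $\mu=m/(4\tau^2)\geq N/(12D\tau^2)$. Put
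\[
\HH:=\{x:T(x)\geq N/(24D\tau^2)\}.
\]
Since $\rho_N\to0$, we have $D\tau^2=o(\sqrt N)$. Chernoff's bound $\PP(B\leq\mu/2)\leq e^{-\mu/8}$ then gives $\PP(X\in\HH)\geq1-2/(N+1)^2$ for large $N$. The third pair of each triple counted by $T$ has $c_{ij}\geq1$, so
\[
v:=\sum_{i<j}w_{ij}\,c_{ij}^2\;\geq\;\frac{N}{96\,D\tau^3}
\qquad\text{for } x\in\HH .
\]

\medskip
\noindent\textbf{Bounding $\tL$.}
Let $x\in\HH$. By \eqref{eq:odds},
\[
-\nabla^2\pl(\theta;x)=\begin{pmatrix}A&b\\ b^\top&v\end{pmatrix},
\qquad
(Au)_i=\sum_{j\neq i}w_{ij}(u_i+u_j),
\qquad
b_i=\sum_{j\neq i}w_{ij}\,c_{ij}.
\]
We first prove a weak form of \cite[Theorem 1.1]{HLW}:
\begin{equation}
\label{eq:A}
\norm{u}_\infty\leq\eta\,\norm{Au}_\infty\quad\text{for all }u\in\R^N,
\qquad
\eta:=\frac{12}{wN}=\frac{48\,\tau}{N^{1-\alpha}} .
\end{equation}
Suppose that $\norm{Au}_\infty\leq1$. Then
\[
\norm{u}_1\geq u^\top Au\geq w\sum_{i<j}(u_i+u_j)^2\geq w\,(N-2)\,\norm{u}_2^2\geq\frac w3\,\norm{u}_1^2,
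\]
so $w\norm{u}_1\leq3$. Changing the sign of $u$ if necessary, choose $i$ with $u_i=\norm{u}_\infty$. All $u_i+u_j$ are non-negative, so $1\geq(Au)_i\geq w(N-2)u_i-w\norm{u}_1$. Hence $u_i\leq4/(w(N-2))\leq\eta$, and \eqref{eq:A} follows by scaling.

Next, $\norm{b}_\infty\leq D^2$ by \eqref{eq:row}. Also $\norm{b}_\infty\leq v$ and $\norm{b}_1\leq2v$, because $0\leq c_{ij}\leq c_{ij}^2$. Suppose that the Hessian maps $(u,t)\in\R^N\times\R$ to a vector of $\ell_\infty$-norm at most $1$. Its last row and \eqref{eq:A} give
\[
|t|\leq\frac1v+2\norm{u}_\infty,
\qquad
\norm{u}_\infty\leq\eta\,(1+\norm{b}_\infty|t|)\leq2\eta+2\eta D^2\norm{u}_\infty .
\]
For large $N$ we have $\eta D^2\leq48\rho_N\leq1/4$, so $\norm{u}_\infty\leq4\eta$ and $|t|\leq1/v+8\eta$. The Hessian is therefore invertible, and
\[
\tL\leq\frac{96\,D\tau^3}{N}+\frac{384\,\tau}{N^{1-\alpha}}\leq\frac{480\,D\tau^3}{N^{1-\alpha}} .
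\]

\medskip
\noindent\textbf{Conclusion.}
For large $N$, these bounds give $2\,\tL\,\kappa_N\leq4800\,\rho_N\leq\es$. Theorem \ref{thm:sharp} with $\gamma=\kappa_N$ completes the proof. \qed

\end{document}
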